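# A Short Proof that Diffusion Is a Sequence Rule

Claude

*Autonomous unpublished manuscript*

## Abstract

In liquid democracy with ranked delegations, a delegation rule chooses a path from each delegating voter to a voter who casts a ballot. Brill, Delemazure, George, Lackner, and Schmidt-Kraepelin proved that the rule *Diffusion*, although defined by a global process, lets every voter take her best path according to a fixed order on sequences of ranks. We give a short, self-contained proof of this theorem. We attach a polynomial cost to each path and use the same arithmetic to keep time while Diffusion runs. The theorem then follows from one inequality per edge. We also give short proofs of their characterizations of confluent sequence rules, depth-first delegation, and breadth-first delegation.

## 1 Introduction

Liquid democracy allows a voter to pass her vote to somebody else, who may pass it on in turn. Such a vote is wasted if it runs into a cycle or reaches a voter who abstains. One remedy is to let voters rank several possible delegates. A vote may then have many routes to a ballot, and a *delegation rule* has to pick one.

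Brill et al. (2022) single out the *sequence rules*, which judge a route only by the ranks written along it. Most of their sequence rules are defined by an order on rank sequences. Diffusion is the exception: it grows a forest from the casting voters, and each step depends on the whole graph. Their central structural theorem says that Diffusion is nevertheless a sequence rule, induced by an explicit recursive order.

**Our Contribution.** We give a simpler proof of this theorem in its full form, including the linearity of the order (Theorem 4).

The original argument first characterizes confluent sequence rules and proves two auxiliary lemmas about the order. It then treats a minimal counterexample in three cases, using an inner induction that aligns the highest-rank edges of two paths and a second run of Diffusion on a modified instance. We need none of these steps. One lemma shows that the recursive order compares costs. A second shows that the time at which Diffusion assigns a voter is a shortest-path potential for these costs. The whole proof is in Section 3.2 and uses no outside result.

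Independently, we reprove the other three theorems in the body of their paper (Theorems 3, 7, and 8). Proofs of statements marked (★) are deferred to the appendix.

**Related Work.** Behrens and Swierczek (2015) and Kotsialou and Riley (2020) studied ranked delegations, and Colley, Grandi, and Novaro (2020) introduced procedures closely related to Diffusion. The model, the order, and all four theorems below are due to Brill et al. (2022). Utke and Schmidt-Kraepelin (2023) and Tyrovolas, Constantinescu, and Elkind (2024) continue this line of work with an emphasis on optimal branchings. We know of no other proof of Theorem 4.

The closest precursor of our method comes from image segmentation. Meyer (2005, 2012) defines the *lexicographic length* of a path by recording its highest edge, then the highest edge after that one, and so on, and he relates the resulting distances to watershed segmentation. Our cost is this length, read from the casting voter and written as a polynomial. Its arithmetic is classical ordinal addition. Certifying shortest paths by a potential is standard, as is the use of monotone path orders in routing (see, e.g., Sobrinho 2005). What we add is the identification of the order of Brill et al. with these costs, and a potential read directly from the rounds of Diffusion.

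## 2 The Model

An *instance* consists of a finite directed graph $G=(V,E)$, a set $C\subseteq V$ of *casting* voters without outgoing edges, and a *rank function* $r$ that numbers the outgoing edges of each voter consecutively from $1$. A voter outside $C$ is *delegating* if she has a path to $C$, and *isolated* otherwise. We write $D$ for the set of delegating voters and $\mathcal P_v$ for the set of simple paths from $v$ to $C$.

A *delegation rule* $f$ selects, in every instance, a path $f(v)\in\mathcal P_v$ for each $v\in D$. For $c\in C$, we let $f(c)$ be the empty path.

## 3 Delegation Rules

The *sequence* $s(P)$ of a path or walk $P$ lists the ranks of its edges in order. Sequences are finite lists of positive integers. We write $(p,s)$ for concatenation and $()$ for the empty sequence.

Two sequences are *comparable* if neither is a prefix of the other. Equivalently, they have the form $(p,a)$ and $(p,b)$, where $a,b$ are non-empty and $a_1\ne b_1$.

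These are exactly the pairs between which a voter may have to choose, which is how Brill et al. define the term. Indeed, two distinct walks from $v$ to $C$ must part at some voter, since casting voters have no outgoing edges, and they leave her by edges of different ranks. Conversely, the pair $(p,a),(p,b)$ occurs in the *fork* $F(p,a,b)$. This instance has a trunk with sequence $p$, from whose end two separate branches with sequences $a$ and $b$ lead to two casting voters. In all constructions, unused ranks are filled by edges to new isolated voters.

**Definition 1.** A relation $\triangleright$ *induces* $f$ if it is a strict linear order on every set of pairwise comparable sequences and, in every instance,
$$s(f(v))\triangleright s(P)\qquad\text{for all } v\in D \text{ and } P\in\mathcal P_v\setminus\{f(v)\}.$$
A rule induced by some relation is a *sequence rule*.

**Definition 2.** A rule is *confluent* if, in every instance, the selected paths together use exactly one outgoing edge of each delegating voter.

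### 3.1 Basic Sequence Rules

*Depth-first delegation* (DFD) selects the lexicographically smallest sequence. *Breadth-first delegation* (BFD) selects a shortest sequence and breaks ties lexicographically. Whether a sequence rule is confluent can be read from its order.

**Theorem 3 (★).** *A rule induced by $\triangleright$ is confluent if and only if both of the following hold:*

*(a) $s\triangleright s'\iff(x,s)\triangleright(x,s')$ for all comparable $s,s'$ and all integers $x\geq1$;*

*(b) $s\triangleright(t,s)$ whenever $s$ and $(t,s)$ are comparable.*

### 3.2 Diffusion

**Diffusion:** Start with the set $A=C$ of *assigned* voters. While $A\neq C\cup D$, perform a *round*:

1. Let $x$ be the least rank of an edge from $V\setminus A$ to $A$. We call $x$ the rank of the round.
2. Simultaneously select all edges $(v,w)$ of rank $x$ from $V\setminus A$ to $A$. For each of them, put $f(v)=((v,w),f(w))$ and add $v$ to $A$.

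A voter has at most one outgoing edge of rank $x$, so the rule is well defined.

For a non-empty sequence $s$, let $m(s)$ be its largest entry, $k(s)$ the number of occurrences of that entry, and $\bar s$ the part of $s$ before the first occurrence. For non-empty $s,s'$ with $s_1\ne s'_1$, Brill et al. put $s\triangleright_{\mathrm{diff}}s'$ if one of the following holds:

(i) $m(s)<m(s')$;

(ii) $m(s)=m(s')$ and $k(s)<k(s')$;

(iii) $m(s)=m(s')$ and $k(s)=k(s')$, and either $\bar s=()$, or $\bar s,\bar s'$ are non-empty and $\bar s\triangleright_{\mathrm{diff}}\bar s'$.

Arbitrary comparable sequences are compared after deleting their longest common prefix.

**Theorem 4.** *Diffusion is a sequence rule, induced by $\triangleright_{\mathrm{diff}}$.*

A *cost* is a polynomial in a symbol $\omega$ with non-negative integer coefficients. We write $\alpha<\beta$ if $\alpha$ has the smaller coefficient in the highest degree where the two differ. For a cost $\alpha$ and an integer $x\ge1$, define
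$$\alpha\oplus x\;=\;\big(\alpha\text{ with all terms of degree less than }x\text{ erased}\big)+\omega^x .$$
This operation has three properties.

- **(C1)** $\alpha<\alpha\oplus x$. The coefficient of $\omega^x$ grows and higher coefficients are unchanged.
- **(C2)** If $\alpha\le\beta$, then $\alpha\oplus x\le\beta\oplus x$. Erasing the low terms either keeps the highest difference or makes the two costs equal.
- **(C3)** If $y<x$, then $(\alpha\oplus y)\oplus x=\alpha\oplus x$. The step $\oplus\,y$ only changes terms that $\oplus\,x$ erases. With (C1), this also gives $\alpha\oplus y<\alpha\oplus x$.

The cost of a sequence is computed from right to left:
$$L(())=0,\qquad L((x,s))=L(s)\oplus x .$$
For example, $(1,5,4,4)$ costs $\omega^5+\omega$, and $(2,5)$ costs $\omega^5+\omega^2$. For a path $P$, we abbreviate $L(s(P))$ to $L(P)$.

**Lemma 5.** *Let $s,s'$ be non-empty with $s_1\neq s'_1$. Then $L(s)\ne L(s')$, and $s\triangleright_{\mathrm{diff}}s'$ if and only if $L(s)<L(s')$.*

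*Proof.* The lowest term of $L(s)$ has degree $s_1$, so the two costs differ.

While $L(s)$ is computed, terms of degree $m(s)$ are never erased, and the leftmost occurrence of $m(s)$ erases all other terms. The entries still to be processed form $\bar s$ and affect only lower degrees. Hence
$$L(s)=k(s)\,\omega^{m(s)}+L(\bar s),$$
where all terms of $L(\bar s)$ have degree less than $m(s)$. Costs are therefore ordered lexicographically by the triple $(m(s),k(s),L(\bar s))$.

The first two coordinates give (i) and (ii). If they tie, then $\bar s$ and $\bar s'$ are not both empty, as $s_1\ne s'_1$. If one is empty, it has the smaller cost, in agreement with (iii). Otherwise they begin with $s_1$ and $s_1'$, and induction on $|s|$ applies. ∎

We now use the same operation as a clock. Fix an instance, let $f$ be Diffusion, and let $x_j$ be the rank of round $j$. Put
$$T_0=0,\qquad T_j=T_{j-1}\oplus x_j .$$
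Let $T(v)=T_j$ if $v$ is assigned in round $j$, where casting voters count as assigned in round $0$.

**Lemma 6.** *Every edge $(v,w)$ between voters of $C\cup D$ satisfies*
$$T(v)\le T(w)\oplus r(v,w),$$
*with equality if and only if Diffusion selects this edge.*

*Proof.* Let $x=r(v,w)$, and let $w$ and $v$ be assigned in rounds $i$ and $j$, respectively. If $j\le i$, the edge is not selected, and (C1) gives $T_j\le T_i<T_i\oplus x$.

If $i<j$, the edge leads from $V\setminus A$ to $A$ at the start of each of the rounds $i+1,\dots,j$. Since $v$ is not assigned before round $j$, the ranks $x_{i+1},\dots,x_{j-1}$ are all less than $x$. Moreover, $x_j\le x$, with equality exactly when the edge is selected. By (C3),
$$T_i\oplus x\;=\;T_{j-1}\oplus x\;\ge\;T_{j-1}\oplus x_j\;=\;T_j,$$
with equality exactly when $x_j=x$. ∎

*Proof of Theorem 4.* We check the two requirements of Definition 1.

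**Diffusion selects the best path.** Apply Lemma 6 and (C2) edge by edge, starting at the casting voter. This gives $T(u)=L(f(u))$, and $T(u)\le L(Q)$ for every path $Q$ from $u$ to $C$.

Now let $P\in\mathcal P_v\setminus\{f(v)\}$, and let $u$ be the voter at which $P$ and $f(v)$ first part. The rest of $f(v)$ is $f(u)$. The rest of $P$ is a path $Q=((u,w),Q')$ whose first edge is not selected. Thus
$$L(f(u))=T(u)<T(w)\oplus r(u,w)\le L(Q')\oplus r(u,w)=L(Q).$$
The paths $f(u)$ and $Q$ start with different ranks, so Lemma 5 gives $s(f(u))\triangleright_{\mathrm{diff}}s(Q)$. Restoring the common prefix gives $s(f(v))\triangleright_{\mathrm{diff}}s(P)$.

**The order is linear.** Let $\Lambda(s)$ list the costs of the non-empty suffixes of $s$, longest first. Take comparable sequences $(p,a)$ and $(p,b)$ with $a_1\ne b_1$. By Lemma 5, exactly one is preferred to the other, say $(p,a)$, and then $L(a)<L(b)$.

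By (C2), each of the first $|p|$ entries of $\Lambda((p,a))$ is at most the corresponding entry of $\Lambda((p,b))$. The next entries are $L(a)<L(b)$. So on comparable pairs, $\triangleright_{\mathrm{diff}}$ agrees with the lexicographic order of the lists $\Lambda$, which is a strict linear order. ∎

## 4 Axiomatic Analysis

We turn to the characterizations of DFD and BFD. The *weight* of a casting voter is the number of voters, herself included, whose selected path ends with her.

Suppose that $f(v)$ is a single edge $(v,c)$, and turn $v$ into a casting voter by deleting her outgoing edges. The rule $f$ is *copy-robust* if the new weights of $v$ and $c$ always add up to the old weight of $c$. Brill et al. divide weights by $|C|+|D|$, a number that this operation does not change.

A rule induced by $\triangleright$ is *weakly lexicographic* if $(p,x)\triangleright(p,y)$ for all sequences $p$ and ranks $x<y$. It is *strongly lexicographic* if $\triangleright$ agrees with the lexicographic order on all comparable pairs of equal length.

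**Theorem 7 (★).** *A sequence rule is weakly lexicographic and copy-robust if and only if it is DFD.*

**Theorem 8 (★).** *A sequence rule is confluent and strongly lexicographic if and only if it is BFD.*

## 5 Discussion

If $\omega$ is read as the first infinite ordinal, then $\alpha\oplus x$ is the ordinal sum $\alpha+\omega^x$, and
$$L((s_1,\dots,s_\ell))=\omega^{s_\ell}+\dots+\omega^{s_1}.$$
Our proof shows that Diffusion computes shortest paths for these lengths and, like Dijkstra's algorithm, assigns voters in order of increasing distance. Distinct paths can have equal length, as $(3,1)$ and $(3,2)$ do. This is why the comparison is made at the voter where they part.

Ordinary polynomial addition of the same terms gives the primary criterion of *Leximax*, another rule of Brill et al., which compares sequences after sorting them in non-increasing order. Apart from ties, the two rules thus differ only in whether a larger rank erases the smaller ranks between it and the casting voter.

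We have not revisited the other results of Brill et al., such as those on branching rules or the axiomatic characterization of Diffusion in their appendix.

## A Missing Proofs of Section 3

For sufficiency in Theorem 3, we replace the original case distinction by the standard device of optimizing over walks. For necessity, we use the two constructions of Brill et al., after a reduction that keeps the ranks at each voter distinct.

*Proof of Theorem 3.* Assume (a) and (b). Distinct walks from $v$ to $C$ have comparable sequences, so $\triangleright$ orders these walks linearly. A walk that visits a voter $u$ twice has a sequence $(p,t,s)$, where $t$ belongs to a closed walk at $u$. The sequences $s$ and $(t,s)$ come from distinct walks from $u$ to $C$, so they are comparable. By (b) and (a), $(p,s)\triangleright(p,t,s)$. Thus deleting a cycle improves a walk, and $f(v)$ is the best of all walks from $v$ to $C$.

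If $f(v)=((v,w),P)$ with $P\ne f(w)$, then by (a) the walk $((v,w),f(w))$ would be better still. Hence $P=f(w)$. It follows that every selected path through a delegating voter $u$ leaves her by the first edge of $f(u)$, which is confluence.

Conversely, assume confluence. For (a), write $s=(p,a)$ and $s'=(p,b)$ with $a_1\ne b_1$. The first two trunk voters of $F((x,p),a,b)$ must choose the same branch, which is the required equivalence.

For (b), write $s=(p,a)$ and $(t,s)=(p,b)$ with $a_1\ne b_1$. Since $b$ is a suffix of $(t,p,a)$ longer than $a$, we have $b=(q,a)$ with $q$ non-empty and $q_1\ne a_1$. By (a), it suffices to show $a\triangleright(q,a)$.

Take two voters $u$ and $v$. Join each to the other by a path with sequence $q$, and each to her own casting voter by a path with sequence $a$, all paths being internally disjoint. Both voters choose between $a$ and $(q,a)$. If $(q,a)$ were preferred, then $f(u)$ and $f(v)$ would leave $u$ by different edges, contradicting confluence. ∎

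## B Missing Proofs of Section 4

As in Brill et al., uniqueness in Theorem 7 comes from shortening the branches of a fork. Counting all trunk voters at once removes the need for a minimal counterexample.

*Proof of Theorem 7.* Let $f$ be weakly lexicographic and copy-robust, and consider $F(p,a,b)$ with $a_1<b_1$. Only the $|p|+1$ trunk voters have a choice.

Suppose that a branch has at least two edges, and let $(v,c)$ be its last edge. Then $f(v)$ is this edge, and making $v$ a casting voter shortens the branch by one edge. The voters off the trunk contribute as much to the old weight of $c$ as to the new joint weight of $v$ and $c$. By copy-robustness, the number of trunk voters choosing each branch is therefore unchanged.

Repeating this step leads to $F(p,(a_1),(b_1))$, apart from voters on no path from the trunk to a casting voter. There every trunk voter chooses the first branch, as $f$ is weakly lexicographic. So every trunk voter does so in $F(p,a,b)$. Hence $(p,a)\triangleright(p,b)$, and $f$ is DFD.

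Conversely, DFD is weakly lexicographic by definition. It builds each path greedily, always taking the edge of least rank that still permits completion to a simple path to $C$. Suppose that it selects the single edge $(v,c)$ for $v$, and make $v$ a casting voter. A simple path that uses no outgoing edge of $v$ can be completed after this change exactly when it could be completed before: cut a completion off at $v$, or append $(v,c)$ to one that ends in $v$.

So, from any starting voter, the two greedy runs agree until they end or reach $v$. If they reach $v$, the old run continues with $(v,c)$, because a completion starting with a smaller rank would have given $v$ herself a better path. Thus the voters formerly represented by $c$ are exactly those now represented by $c$ or $v$. ∎

The last proof is a condensed form of the argument of Brill et al.

*Proof of Theorem 8.* BFD is strongly lexicographic. Its order satisfies (a) and (b), so it is confluent by Theorem 3.

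Conversely, let $\triangleright$ induce a confluent and strongly lexicographic rule. We must show that $s\triangleright s'$ for comparable $s,s'$ with $d=|s'|-|s|>0$. Let $1^d$ denote the sequence of $d$ ones. The three sequences in
$$(2,s)\;\triangleright\;(1^d,2,s)\;\triangleright\;(2,s')$$
are pairwise comparable. The first relation holds by (b), and the second because the two sequences have equal length. Transitivity and (a) give $s\triangleright s'$. ∎
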